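\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}{Problem}[section]
\newtheorem{Conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbf K}
\newcommand{\HK}{H_{\mathbf K}}
\newcommand{\M}{\mathcal M}
\newcommand{\kh}{\widehat k}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\Large\bf A Hartogs Phenomenon for Complete Nevanlinna--Pick\\ Hilbert Modules: Rigidity and Finite Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
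\maketitle

\begin{abstract}
We study arbitrary submodules of a complete Nevanlinna--Pick space on a complex manifold of dimension at least two. The kernel is assumed only to separate points and to blow up at the boundary. We prove that every bounded module map from a submodule into the space is multiplication by a bounded holomorphic function. Consequently, unitarily equivalent submodules are equal, and quasi-similar submodules generate the same ideal sheaf. In the Drury--Arveson space $H^2_d$, $d\ge2$, a submodule determined by its germs is quasi-similar to no other submodule. For $d=2,3$ this is true of every submodule, while for $d\ge9$ there are distinct similar submodules. We also solve Arveson's finite defect problem for the whole class of kernels.
\end{abstract}

\noindent{\bf Key Words:} Hilbert modules; complete Nevanlinna--Pick spaces; Drury--Arveson space; rigidity; quasi-similarity; finite defect problem.

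\section{Introduction}

A commuting $d$-tuple of operators makes a Hilbert space into a module over $\C[z_1,\dots,z_d]$. The central example is the Drury--Arveson module $H^2_d$, the space on the unit ball $\B_d$ with kernel $(1-\langle z,w\rangle)^{-1}$. Two Hilbert modules are \emph{unitarily equivalent} if there is a unitary module map between them, and \emph{similar} if there is an invertible one. They are \emph{quasi-similar} if there are injective module maps with dense range in both directions. By Beurling's theorem, all nonzero submodules of $H^2_1$ are unitarily equivalent. In several variables one expects the opposite behaviour, which leads to the rigidity problem.

\begin{Problem}\label{prob:rigid}
When are two submodules of a reproducing kernel Hilbert module unitarily equivalent, similar, or quasi-similar?
\end{Problem}

Unitary equivalence was studied by Agrawal, Clark and Douglas \cite{ACD} for Hardy modules, and by Richter \cite{Ric} and Putinar \cite{Pu} for Bergman and Dirichlet modules. Guo, Hu and Xu \cite{GHX} treated nested submodules of $H^2_d$. For quasi-similarity, the basic result is due to Douglas, Paulsen, Sah and Yan \cite{DPSY} and concerns closures of ideals of height at least two; see also \cite{Guo99,CG}. Similarity to free Drury--Arveson modules is studied in \cite{DFS}. Recently Wang, Zhang and Zhu \cite[Section 4]{WZZ} showed, for a large class of kernels in $d\geq2$ variables, that unitarily equivalent vector-valued submodules of finite codimension differ by a constant unitary matrix. They record the general rigidity problem as open.

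A module map is multiplication by a meromorphic function, and its poles may lie in the zero set of the submodule. If that set has codimension at least two, Hartogs' theorem removes the poles. In codimension one they can occur. Division by $z$ is an isometry on $zH^2_1$, and in the Hardy space of $\B_d$ one can divide by an inner function \cite{Ale}. We show that for complete Nevanlinna--Pick (CNP) kernels in dimension at least two, poles never occur, whatever the submodule.

\medskip
\noindent{\bf 1.1 Proper CNP kernels.}
Let $\Omega$ be a connected complex manifold with a base point $o$. By \cite{AM}, a holomorphic irreducible CNP kernel on $\Omega$, normalized at $o$, has the form
\begin{equation}\label{eq:kernel}
\K(z,w)=\frac1{1-\langle\beta(z),\beta(w)\rangle}.
\end{equation}
Here $\beta=(\beta_i)_{i\in I}$ is a holomorphic map into the open unit ball of $\ell^2(I)$, the set $I$ is at most countable, and $\beta(o)=0$. We arrange that $\beta(\Omega)$ spans a dense subspace of $\ell^2(I)$. Then the $\beta_i$ are linearly independent, and $e(\K)=\operatorname{card}I$ is called the embedding dimension. We call $\K$ \emph{proper} if
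\begin{itemize}
\item[(I)] $\beta$ is injective;
\item[(II)] $\K(z,z)\to\infty$ as $z\to\infty$, that is, as $z$ leaves every compact subset of $\Omega$.
\end{itemize}
The associated Hilbert space is denoted by $\HK$.

No symmetry or boundary regularity is assumed. Every regular unitarily invariant CNP kernel on $\B_d$ in the sense of \cite{WZZ} is proper. So is the restriction of the Drury--Arveson kernel to a connected closed submanifold of a ball passing through $0$. The \emph{standard spaces} $H_a(\B_d)$, $0\le a\le1$, are further examples. Their kernels are
\[
(1-\langle z,w\rangle)^{-a}\quad(0<a\le1),\qquad \sum_{n\ge0}\frac{\langle z,w\rangle^n}{n+1}\quad(a=0).
\]
Thus $H_1(\B_d)=H^2_d$, and $H_0(\B_d)$ is the Dirichlet space of the ball.

\medskip
\noindent{\bf 1.2 Submodules and defect operators.}
A \emph{submodule} is a closed subspace $\M\subset\HK\otimes\C^N$ invariant under the multiplier algebra $\Mult(\HK)$. A \emph{module map} is a bounded linear map commuting with all multipliers. For unitarily invariant kernels one may use polynomials instead, since they are dense in $\Mult(\HK)$ in the weak operator topology.

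We call $\M$ \emph{full} if $\{f(\lambda):f\in\M\}=\C^N$ for some $\lambda\in\Omega$. For $N=1$ this means $\M\ne0$. For the kernels of \cite{WZZ} it means that Arveson's curvature invariant of $\M^\perp$ vanishes \cite[Section 2]{WZZ}. The \emph{defect operator} $\Delta_\M\geq0$ is given by
\[
\Delta_\M^2=P_\M-\sum_{i\in I}M_{\beta_i}P_\M M_{\beta_i}^*.
\]

For $\M\subset\HK$ and $\lambda\in\Omega$, let $\M_\lambda$ be the ideal generated by the germs of elements of $\M$ in the local ring $\mathcal O_\lambda$. We call $\M$ \emph{local} if it contains every $g\in\HK$ whose germ at each $\lambda$ lies in $\M_\lambda$. The space $\HK$ is local, and so is the submodule of all functions vanishing on a given subset of $\Omega$. Graded submodules of unitarily invariant spaces are local too, as one sees by comparing homogeneous expansions at $0$.

\medskip
\noindent{\bf 1.3 Main results.}
In all the results of this subsection, $\K$ is a proper CNP kernel and $\dim\Omega\ge2$.

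\medskip
\noindent{\bf 1.3.1 Rigidity problem.}
The main theorem describes all module maps on a full submodule.

\begin{thm}\label{thm:main}
Let $\M\subset\HK\otimes\C^N$ be a full submodule and let $X:\M\to\HK\otimes\C^{N'}$ be a module map. Then there is a holomorphic $N'\times N$ matrix function $\Phi$ on $\Omega$ such that
\[
Xf=\Phi f\quad(f\in\M),\qquad \sup_{z\in\Omega}\|\Phi(z)\|\le\|X\|.
\]
\end{thm}

\begin{thm}\label{thm:rigid}
Let $\M_1,\M_2\subset\HK\otimes\C^N$ be full submodules.
\begin{itemize}
\item[(1)] Every unitary module map $\M_1\to\M_2$ is multiplication by a constant unitary matrix. In particular, unitarily equivalent submodules of $\HK$ are equal.
\item[(2)] If $\M_1$ and $\M_2$ are similar, then $\M_2=\Phi\M_1$, where $\Phi$ and $\Phi^{-1}$ are bounded holomorphic matrix functions.
\item[(3)] If $N=1$ and $\M_1,\M_2$ are quasi-similar, then $(\M_1)_\lambda=(\M_2)_\lambda$ for every $\lambda\in\Omega$. In particular, quasi-similar local submodules are equal.
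\end{itemize}
\end{thm}

For CNP kernels, part (1) removes the finite codimension hypothesis from the rigidity theorem of \cite{WZZ}. Part (3) needs no hypothesis on height or on generators. For the standard spaces we can say more.

\begin{thm}\label{thm:standard}
Let $d\ge2$ and $0\le a\le1$, and let $\M_1,\M_2$ be quasi-similar submodules of $H_a(\B_d)$. Then $\M_1=\M_2$ in each of the following cases:
\begin{itemize}
\item[(1)] one of the two submodules is local;
\item[(2)] $d-a\le2$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:DA}
Quasi-similar submodules of $H^2_2$, or of $H^2_3$, are equal. For every $d\ge2$, no proper submodule of $H^2_d$ is quasi-similar to $H^2_d$, and every nonzero multiplier of $H^2_d$ with closed range is invertible.
\end{cor}

Some restriction in Theorem \ref{thm:standard} is necessary. Write $[f]$ for the submodule generated by $f$.

\begin{thm}\label{thm:failure}
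Let $d\ge9$ and $p=1-z_1^2-\dots-z_8^2$. For all sufficiently small $\varepsilon>0$, the submodules $[p]$ and $[p+\varepsilon z_9^2]$ of $H^2_d$ are similar and distinct.
\end{thm}

We do not know whether $H^2_d$ has distinct quasi-similar submodules when $4\le d\le8$. By Theorem \ref{thm:standard}, neither member of such a pair could be local.

\medskip
\noindent{\bf 1.3.2 Finite defect problem.}
Arveson \cite{Arv} asked the following question for $H^2_d$.

\begin{Problem}
For which submodules $\M$ does $\Delta_\M$ have finite rank?
\end{Problem}

After partial results of Fang \cite{Fang}, Guo \cite{Guo04} answered it for $H^2_d$. The answer for regular unitarily invariant CNP kernels is one of the main results of \cite{WZZ}. We answer it for all proper kernels. We also obtain a conclusion that persists under similarity, and when finite rank is relaxed to the Hilbert--Schmidt class.

\begin{thm}\label{thm:defect}
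Let $\M\subset\HK\otimes\C^N$ be a submodule.
\begin{itemize}
\item[(1)] If $e(\K)<\infty$, then $\Delta_\M$ has finite rank if and only if $\M$ is a finite-codimensional subspace of $\HK\otimes F$ for some subspace $F\subset\C^N$.
\item[(2)] If $e(\K)=\infty$, then $\Delta_\M$ has finite rank if and only if $\M=\HK\otimes F$ for some subspace $F\subset\C^N$.
\item[(3)] Let $N=1$ and $\M\neq0$. If $\Delta_\M$ is Hilbert--Schmidt, or if $\M$ is similar to a quotient module of $\HK\otimes\C^r$ with $r<\infty$, then the common zero set of $\M$ is discrete.
\end{itemize}
\end{thm}

Section 2 proves a maximum principle on analytic subsets of $\Omega$, which is our main tool. Theorems \ref{thm:main} and \ref{thm:rigid} follow from it in Section 3. Section 4 treats the standard spaces, Section 5 the finite defect problem, and Section 6 the example in nine variables.

\section{A maximum principle on analytic sets}

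Throughout, $\K$ is a proper CNP kernel. Put $k_z=\K(\cdot,z)$ and $\kh_z=k_z/\|k_z\|$. Testing on kernel functions gives
\begin{equation}\label{eq:row}
I-\sum_iM_{\beta_i}M_{\beta_i}^*=E_0,
\end{equation}
where $E_0$ is the projection onto the constants. Hence $T_z=\sum_i\overline{\beta_i(z)}M_{\beta_i}$ has norm at most $\|\beta(z)\|<1$, and $k_z$ is a multiplier with $M_{k_z}=(I-T_z)^{-1}$. It follows that the unital algebra $\mathcal P$ generated by the $\beta_i$ is dense in $\HK$.

Let $E$ be a Hilbert space. For $f\in\HK\otimes E$, define
\[
G_f(z)=\|(f-f(z))\kh_z\|^2=\|f\kh_z\|^2-\|f(z)\|^2,\qquad
V_f(z)=2\langle f,k_zf\rangle-\|f\|^2.
\]
For fixed $z$, the map $f\mapsto G_f(z)^{1/2}$ is a seminorm. In the Hardy space of the disc, $G_f$ is Garsia's function. The function $V_f$ is the Sarason function of $f$. The next lemma is known \cite{GRS,AHMR}, and we include its short proof.

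\begin{lem}\label{lem:sarason}
The function $V_f$ is holomorphic, $V_f(o)=\|f\|^2$, and
\[
\|f(z)\|^2+G_f(z)\le\Re V_f(z)\le(1-\|\beta(z)\|)^{-2}\|f\|^2.
\]
\end{lem}

\begin{proof}
The first two claims hold because $z\mapsto T_z^*$ is holomorphic and $T_o=0$. Put $h=k_zf$, so that $f=h-T_zh$. Expanding gives $\Re V_f(z)=\|h\|^2-\|T_zh\|^2$. This lies between $(1-\|\beta(z)\|^2)\|h\|^2=\|f\kh_z\|^2$ and $\|h\|^2\le(1-\|\beta(z)\|)^{-2}\|f\|^2$.
\end{proof}

\begin{lem}\label{lem:poly}
If $p$ belongs to the algebraic tensor product $\mathcal P\otimes E$, then $G_p(z)\to0$ as $z\to\infty$.
\end{lem}

\begin{proof}
Put $\lambda=\beta(z)$ and $r=\|\lambda\|$. Composition with $\beta$ is a contraction from the Drury--Arveson space on the ball of $\ell^2(I)$ into $\HK$. In that space the polynomials $x_i\langle x,\lambda\rangle^m$, $m\geq0$, are orthogonal, with squared norms $(r^{2m}+m|\lambda_i|^2r^{2m-2})/(m+1)$. Therefore
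\[
\|\beta_ik_z\|^2\le\sum_{m\ge0}\frac{r^{2m}}{m+1}+\frac{|\lambda_i|^2}{1-r^2},
\qquad\text{so}\qquad
G_{\beta_i}(z)\le(1-r^2)\sum_{m\ge0}\frac{r^{2m}}{m+1}.
\]
By (II), $r\to1$ as $z\to\infty$, so $G_{\beta_i}(z)\to0$. For multipliers $p$ and $q$, the identity $pq-p(z)q(z)=p\,(q-q(z))+q(z)(p-p(z))$ gives
\[
G_{pq}^{1/2}\le\|M_p\|\,G_q^{1/2}+\|M_q\|\,G_p^{1/2}.
\]
The lemma follows by taking products and sums.
\end{proof}

For general $f$, we do not claim that $G_f$ tends to zero, or even that it is bounded. It nevertheless behaves like a potential on every analytic set of positive dimension.

\begin{prop}\label{prop:max}
Let $Z$ be a closed analytic subset of $\Omega$ without isolated points, and let $f\in\HK\otimes E$. If $u$ is a continuous plurisubharmonic function on $\Omega$ with $u\le G_f$ on $Z$, then $u\le0$ on $Z$.
\end{prop}

\begin{proof}
Let $p\in\mathcal P\otimes E$. By Lemma \ref{lem:sarason},
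\[
G_f\le2G_p+2G_{f-p}\le2G_p+2\Re V_{f-p}.
\]
Thus the continuous plurisubharmonic function $v=u-2\Re V_{f-p}$ satisfies $v\le2G_p$ on $Z$.

Suppose that $v$ is positive somewhere on $Z$. By Lemma \ref{lem:poly}, it attains a positive maximum on $Z$, and the set where it does so is compact. By the maximum principle on analytic sets, this set contains an irreducible component of $Z$. Each $\beta_i$ is constant on that compact component, so the component is a point by (I). This is excluded by hypothesis.

Hence $v\le0$ on $Z$. For $z\in Z$, Lemma \ref{lem:sarason} now gives
\[
u(z)\le2(1-\|\beta(z)\|)^{-2}\|f-p\|^2.
\]
Letting $p\to f$ finishes the proof.
\end{proof}

We apply this to the level sets of a quotient. Following level sets out to the boundary is a classical device in the function theory of the ball; see \cite{Rud}.

\begin{prop}\label{prop:ratio}
Let $\dim\Omega\ge2$, $f,g\in\HK$ and $C>0$. If $|g(z)|\le C\|f\kh_z\|$ for all $z\in\Omega$, then $|g|\le C|f|$ on $\Omega$.
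\end{prop}

\begin{proof}
We may assume $f\ne0$. Suppose that $f(z_0)\ne0$ and that $w=g(z_0)/f(z_0)$ has modulus greater than $C$. Since $\dim\Omega\ge2$, the analytic set $Z=\{g-wf=0\}$ has no isolated points. On $Z$ the hypothesis reads $|w|^2|f|^2\le C^2(|f|^2+G_f)$, that is,
\[
(C^{-2}|w|^2-1)|f|^2\le G_f.
\]
By Proposition \ref{prop:max}, $f$ vanishes on $Z$. But $z_0\in Z$, a contradiction. So $|g|\le C|f|$ where $f\neq0$, and hence everywhere by continuity.
\end{proof}

We shall also need to move the base point. For $\lambda\in\Omega$, let $\theta$ be an automorphism of the ball of $\ell^2(I)$ with $\theta(\beta(\lambda))=0$. Replacing $\beta$ by $\theta\circ\beta$ in \eqref{eq:kernel} produces the kernel
\begin{equation}\label{eq:base}
\K^\lambda(z,w)=\frac{\K(z,w)}{\kh_\lambda(z)\overline{\kh_\lambda(w)}},
\qquad\text{for which}\qquad \|f\|_{H_{\K^\lambda}}=\|f\kh_\lambda\|_{\HK}.
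\end{equation}

\begin{rem}
Proposition \ref{prop:ratio} has a purely function-theoretic consequence. \emph{If $d\geq2$, $f,g\in H^2_d$, and $|g|\le|f|$ almost everywhere on the sphere, then $|g|\le|f|$ in $\B_d$.} Indeed, let $\theta_z$ be the involution of $\B_d$ exchanging $0$ and $z$, and let $\|\cdot\|_0$ be the norm of the Hardy space of the sphere. Then
\[
|g(z)|\le\|g\circ\theta_z\|_0\le\|f\circ\theta_z\|_0\le\|f\circ\theta_z\|_{H^2_d}=\|f\kh_z\|_{H^2_d}.
\]
This may be compared with the theorem of Bedford and Taylor \cite{BT} that a nonconstant inner function in the ball cannot have a square integrable gradient.
\end{rem}

\section{Rigidity problem for arbitrary submodules}

From now on $\dim\Omega\ge2$. Let $\M\subset\HK\otimes\C^N$ be a submodule and write $P=P_\M$. By \eqref{eq:row},
\begin{equation}\label{eq:defect}
\Delta_\M^2=PE_0P+\sum_i(PM_{\beta_i}P^\perp)(PM_{\beta_i}P^\perp)^*.
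\end{equation}
We recall the theorem of McCullough and Trent \cite{MT} in the following form. Let $(e_j)$ be an orthonormal basis of $\M$ and put $\gamma_j=\Delta_\M e_j\in\M$. The matrix function $\Gamma$ with columns $\gamma_j$ is a multiplier, and
\begin{equation}\label{eq:MT}
M_\Gamma M_\Gamma^*=P,\qquad \sum_j\|\gamma_j\|^2=\operatorname{tr}\Delta_\M^2 .
\end{equation}
Indeed, $\Gamma(z)\Gamma(w)^*$ is the kernel of $\Delta^2_\M$, which is the kernel of $P$ divided by $\K(z,w)$. In particular, the elements of $\M$ whose entries are multipliers are dense in $\M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $X\neq0$. Since $\M$ is full, we can choose $f_1,\dots,f_N\in\M$ with multiplier entries such that the matrix $A=(f_1,\dots,f_N)$ has determinant $D\ne0$. Put $B=(Xf_1,\dots,Xf_N)$. Define $\Phi=BA^{-1}$ off the zero set of $D$.

Let $f\in\M$ have multiplier entries. Then $Df=\sum_j(\adj(A)f)_j\,f_j$, and the coefficients are multipliers. Applying $X$ gives
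\[
D\,Xf=B\adj(A)f.
\]
By density this holds for every $f\in\M$. Hence $Xf=\Phi f$ wherever $D\ne0$.

Fix unit vectors $\xi\in\C^N$ and $\eta\in\C^{N'}$. The function $h=D\otimes\xi=A\adj(A)\xi$ belongs to $\M$. Put $g(z)=\langle(Xh)(z),\eta\rangle$. Then $g\in\HK$ and $g=D\langle\Phi\xi,\eta\rangle$. Since $X$ commutes with the multiplier $\kh_z$,
\[
|g(z)|\le\|g\kh_z\|\le\|X(\kh_zh)\|\le\|X\|\,\|D\kh_z\|\qquad(z\in\Omega).
\]
By Proposition \ref{prop:ratio}, $|g|\le\|X\|\,|D|$. As $\xi$ and $\eta$ are arbitrary, $\|\Phi\|\le\|X\|$ off the zero set of $D$. Riemann's extension theorem extends $\Phi$ holomorphically to $\Omega$. The bound and the identity $Xf=\Phi f$ persist by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $X:\M_1\to\M_2$ be an invertible module map. By Theorem \ref{thm:main}, $X$ and $X^{-1}$ are given by bounded holomorphic matrix functions $\Phi$ and $\Psi$. Since $\M_1$ is full, $\Psi\Phi=I$. This proves (2).

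If $X$ is unitary, then $\Phi(z)$ and $\Phi(z)^{-1}$ are contractions, so $\Phi(z)$ is unitary. Then $\Phi^*=\Psi$ is both holomorphic and antiholomorphic, and hence constant. This proves (1).

For (3), let $X:\M_1\to\M_2$ have dense range. It is multiplication by a holomorphic function, so the germ at $\lambda$ of each element of $X\M_1$ lies in $(\M_1)_\lambda$. Norm convergence in $\HK$ implies locally uniform convergence. Ideals of $\mathcal O_\lambda$ are closed under uniform convergence on a fixed neighbourhood of $\lambda$ \cite[Theorem 6.3.5]{Hor}. Hence $(\M_2)_\lambda\subset(\M_1)_\lambda$, and equality follows by symmetry.
\end{proof}

\begin{rem}
The hypotheses of Theorem \ref{thm:rigid} cannot be dropped. The examples in the introduction show that it fails for $H^2_1$ and for the Hardy space of $\B_d$. To see that fullness is needed, note that $\|z_1h\|^2+\|z_2h\|^2\ge\|h\|^2$ in $H^2_2$. So $H^2_2\oplus0$ is similar to the submodule $\{(z_1h,z_2h):h\in H^2_2\}$. Their fibres at the origin have different dimensions, so no invertible holomorphic matrix maps one onto the other.
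\end{rem}

\section{Rigidity under quasi-similarity: the standard spaces}

In this section $H=H_a(\B_d)$ and $s=(d-a)/2$. Let $R=\sum_jz_j\partial_j$ be the radial derivative, let $\|\cdot\|_0$ be the Hardy norm, and put $f_t(z)=f(tz)$. In terms of the homogeneous expansion $f=\sum_n f^{(n)}$,
\[
\|f\|^2\asymp\sum_n(n+1)^{2s}\|f^{(n)}\|_0^2 .
\]
Consequently, for every integer $k>s$,
\begin{equation}\label{eq:besov}
\|f\|^2\asymp|f(0)|^2+\int_{\B_d}|R^kf|^2(1-|z|^2)^{2k-2s-1}\,dV .
\end{equation}

We need two lemmas. The first is in the spirit of the quotient formulas of \cite{CHZ} and of the results on powers in \cite{APRSS}.

\begin{lem}\label{lem:taylor}
Let $k>s$ be an integer and let $\varphi,\psi\in H^\infty(\B_d)$, with $\varphi\neq0$. Put $u=\psi\varphi$. If $u^i\varphi^jf\in H$ for all $i,j\geq0$ with $i+j\le k$, then $h=\psi^{k+1}\varphi^kf\in H$.
\end{lem}

\begin{proof}
Where $\varphi\ne0$ we have $h=F(u,\varphi)f$, with $F(x,y)=x^{k+1}/y$. Fix a point $z$ with $\varphi(z)\ne0$. Let $F_z$ be the Taylor polynomial of $F$ of order $k$ at $(u(z),\varphi(z))$. The functions $h$ and $F_z(u,\varphi)f$ have the same $k$-jet at $z$, so
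\[
R^kh(z)=R^k\bigl(F_z(u,\varphi)f\bigr)(z).
\]
The derivative $\partial_x^i\partial_y^jF$ at $(u(z),\varphi(z))$ is a constant multiple of $\psi(z)^{k+1-i}\varphi(z)^{k-i-j}$. For $i+j\le k$ this is bounded independently of $z$. Since $u$ and $\varphi$ are bounded, the coefficients of $F_z$ with respect to the monomials $x^iy^j$ are bounded as well. Thus
\[
|R^kh|\le C\sum_{i+j\le k}|R^k(u^i\varphi^jf)|
\]
on a dense subset of $\B_d$, and hence everywhere. Now apply \eqref{eq:besov}.
\end{proof}

The second lemma goes back to Richter and Sundberg \cite{RS} for the Dirichlet space of the disc. A version for weighted Dirichlet spaces on the ball appears in \cite{LDF}. We give a direct proof for the spaces needed here.

\begin{lem}\label{lem:dilate}
Let $0<s\le1$, $f\in H$ and $\varphi\in H^\infty(\B_d)$. If $\varphi f\in H$, then $\varphi f\in[f]$.
\end{lem}

\begin{proof}
Let $d\nu=(1-t)^{1-2s}dt$ on $[0,1]$ if $s<1$, and let $\nu$ be the unit mass at $1$ if $s=1$. Then
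\[
\|h\|^2\asymp\|h\|_0^2+\int\|(Rh)_t\|_0^2\,d\nu(t).
\]
Assume $\|\varphi\|_\infty\le1$ and let $0<r<1$. Schwarz's lemma gives $|R\varphi_r(z)|\le(1-r|z|)^{-1}$. Moreover, $\int(1-rt)^{-2}d\nu(t)\le C(1-r)^{-2s}$. By the product rule,
\[
\|\varphi_rh\|\le C\|h\|+C(1-r)^{-s}\|h\|_0\qquad(h\in H),
\]
with $C$ independent of $r$. In particular $\varphi_r$ is a multiplier, so $\varphi_rf\in[f]$.

Take $h=f-f_r$. Then $\|h\|\le\|f\|$. Since $1-r^n\le(n(1-r))^s$, we also have $\|h\|_0\le C(1-r)^s\|f\|$. Hence
\[
\varphi_rf=(\varphi f)_r+\varphi_r(f-f_r)
\]
stays bounded in $H$ as $r\to1$. It converges pointwise, and therefore weakly, to $\varphi f$. Thus $\varphi f\in[f]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
We may assume that both submodules are nonzero. By Theorem \ref{thm:main}, there are $\varphi,\psi\in H^\infty(\B_d)$ that define module maps $\varphi:\M_1\to\M_2$ and $\psi:\M_2\to\M_1$ with dense ranges.

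(1) Suppose that $\M_1$ is local. Then $\M_2\subset\M_1$ by Theorem \ref{thm:rigid}(3). So both $\varphi$ and $u=\psi\varphi$ map $\M_1$ into itself, and $u$ has dense range. Fix an integer $k>s$ and let $f\in\M_1$. By Lemma \ref{lem:taylor}, $h=\psi^{k+1}\varphi^kf$ belongs to $H$. It is a holomorphic multiple of $f$, so $h\in\M_1$ by locality. Therefore
\[
u^{k+1}f=\varphi h\in\M_2 .
\]
Since $u^{k+1}\M_1$ is dense in $\M_1$, we obtain $\M_1\subset\M_2$.

(2) Here $0<s\le1$. By Lemma \ref{lem:dilate}, $\varphi\M_1\subset\M_1$, so $\M_2\subset\M_1$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DA}]
The assertions on submodules follow from Theorem \ref{thm:standard}, since $H^2_d$ itself is local. If a nonzero multiplier $\varphi$ has closed range, then $\varphi H^2_d$ is a submodule similar to $H^2_d$. Hence $\varphi H^2_d=H^2_d$.
\end{proof}

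\section{The finite defect problem}

We return to a general proper kernel with $\dim\Omega\geq2$. Parts (1) and (2) of Theorem \ref{thm:defect} rest on an algebraic counterpart of Hartogs' theorem, namely the exactness of a Koszul complex in two variables.

Put $\mathcal E=\HK\otimes\C^N$, and let $\mathcal F$ be the space of $\C^N$-valued meromorphic functions on $\Omega$. We shall use the following fact several times.
\begin{itemize}
\item[$(*)$] A finite-dimensional subspace of $\mathcal F$ that is invariant under multiplication by a nonconstant holomorphic function is zero.
\end{itemize}
This holds because such a multiplication has no eigenvector.

\begin{lem}\label{lem:koszul}
Let $T$ be a bounded operator on $\mathcal E$ such that $[T,M_{\beta_i}]$ has finite rank for every $i$. Then there are a meromorphic matrix function $\Theta$ and a closed subspace $\mathcal E_0\subset\mathcal E$ of finite codimension such that $Tf=\Theta f$ for $f\in\mathcal E_0$.
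\end{lem}

\begin{proof}
By (I) and the constant rank theorem, there are two functions $x,y$ among the $\beta_i$ with $dx\wedge dy\not\equiv0$. They are algebraically independent.

For a linear map $S:\mathcal E\to\mathcal F$ and a multiplier $m$, put $\delta_mS=SM_m-mS$. The operations $\delta_m$ commute with each other. Let $\mathcal E'$ be the dual of $\mathcal E$. We identify the algebraic tensor product $\mathcal L=\mathcal E'\otimes\mathcal F$ with a space of finite rank maps $\mathcal E\to\mathcal F$. Then $A=\delta_xT$ and $B=\delta_yT$ lie in $\mathcal L$, and $\delta_yA=\delta_xB$.

\emph{Step 1. There is $L\in\mathcal L$ with $\delta_xL=A$ and $\delta_yL=B$.}
The ranges of $A$ and $B$ span a finite-dimensional vector space over the field $\C(x,y)$. Choose a basis of it and divide the basis by a common denominator. This gives a free $\C[x,y]$-module $\mathcal F_0\subset\mathcal F$, of finite rank $m$, that contains both ranges.

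We may identify $\mathcal E'\otimes\mathcal F_0$ with the space $W[x,y]$ of polynomials with coefficients in $W=(\mathcal E')^m$. Under this identification $\delta_x=\tau_1-x$ and $\delta_y=\tau_2-y$, where $\tau_1$ and $\tau_2$ act on the coefficients. Thus $\delta_x$ raises the degree in $x$ of every nonzero polynomial by one, and $\delta_y$ does the same for $y$.

Division with remainder gives $A=\delta_xL+A_0$ with $A_0\in W[y]$. Then
\[
\delta_yA_0=\delta_x(B-\delta_yL).
\]
The left side does not involve $x$. Hence $B=\delta_yL$ and $\delta_yA_0=0$, so that $A_0=0$.

\emph{Step 2. The map $S=T-L$ is a multiplication.}
We have $\delta_xS=0$. For each $i$, the map $\delta_{\beta_i}S$ lies in $\mathcal L$ and is annihilated by $\delta_x$. So its range is finite-dimensional and invariant under $x$. By $(*)$, $\delta_{\beta_i}S=0$.

Define $\Theta$ by $\Theta\xi=S(1\otimes\xi)$. Then $Sf=\Theta f$ for $f\in\mathcal P\otimes\C^N$. For $z$ outside a proper analytic subset, both $(Sf)(z)$ and $\Theta(z)f(z)$ depend continuously on $f$. Hence $Sf=\Theta f$ on all of $\mathcal E$. Take for $\mathcal E_0$ the common kernel of the finitely many functionals that occur in $L$.
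\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}(1) and (2)]
Write $P=P_\M$ and suppose that $\Delta_\M$ has finite rank. By \eqref{eq:defect},
\begin{equation}\label{eq:range}
[P,M_{\beta_i}]=PM_{\beta_i}P^\perp\quad\text{has range in}\quad\ran\Delta_\M .
\end{equation}
Apply Lemma \ref{lem:koszul} to $T=P$. We claim that $\Theta$ is a constant orthogonal projection.

Let $\Pi$ be the projection onto $\mathcal E_0^\perp$. Since $\mathcal P$ is dense and consists of bounded functions, (II) shows that $\kh_z\to0$ weakly as $z\to\infty$. As $\Pi$ has finite rank,
\[
\|\Pi(\kh_z\otimes\xi)\|\le\epsilon(z)\|\xi\|,\qquad\text{where }\epsilon(z)\to0 .
\]
Let $z$ not be a pole of $\Theta$, and let $\eta$ be a unit vector. For $f\in\mathcal E_0$,
\[
|\langle f,\kh_z\otimes\Theta(z)^*\eta\rangle|=|\langle Pf,\kh_z\otimes\eta\rangle|\le\|f\|.
\]
It follows that $(1-\epsilon(z)^2)\|\Theta(z)\|^2\le1$. So $\Theta$ is bounded outside a compact set, and its polar set is compact. A nonempty polar set has dimension $\dim\Omega-1\ge1$, and by (I) it cannot be compact. Thus $\Theta$ is holomorphic, and $\|\Theta\|\le1$ by the maximum principle.

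On the finite-codimensional subspace $\{f\in\mathcal E_0:Pf\in\mathcal E_0\}$ we have $\Theta^2f=P^2f=\Theta f$. Hence $(\Theta^2-\Theta)\mathcal E$ is finite-dimensional, and $\Theta^2=\Theta$ by $(*)$. A contractive idempotent is self-adjoint, and a holomorphic function with self-adjoint values is constant. So $\Theta=P_F$ for a subspace $F\subset\C^N$, which proves the claim.

Thus $P-I\otimes P_F$ has finite rank. In particular $(I\otimes P_{F^\perp})\M$ is finite-dimensional, and it is zero by $(*)$. Therefore $\M\subset\HK\otimes F$, and $\mathcal Q=(\HK\otimes F)\ominus\M$ is finite-dimensional.

Suppose that $\mathcal Q$ contains some $q\ne0$. By \eqref{eq:range}, all the functions $\beta_iq$ lie in the finite-dimensional space $\mathcal Q+\ran\Delta_\M$. They are linearly independent, so $e(\K)<\infty$. This proves necessity in (1) and (2).

Conversely, let $\M\subset\HK\otimes F$ have finite-dimensional complement $\mathcal Q$. Then $PM_{\beta_i}P^\perp=PM_{\beta_i}P_{\mathcal Q}$. By \eqref{eq:defect}, $\Delta_\M$ has finite rank if $e(\K)<\infty$ or if $\mathcal Q=0$.
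\end{proof}

For part (3) we use the maximum principle again. For a nonzero submodule $\M\subset\HK$, put $\rho(z)=\|P_\M\kh_z\|^2$.

\begin{lem}\label{lem:majorant}
If $h$ is pluriharmonic on $\Omega$ and $h\ge\rho$, then $h\ge1$.
\end{lem}

\begin{proof}
Choose a nonzero multiplier $f\in\M$ with $|f|\le1$. Since $f\kh_z\in\M$,
\[
|f(z)|^2=|\langle f\kh_z,P_\M\kh_z\rangle|^2\le\rho(z)\bigl(|f(z)|^2+G_f(z)\bigr).
\]
Fix $\varepsilon\in(0,1)$ and $t>0$. The last inequality shows that $\varepsilon|f|^2\le G_f$ wherever $h<1-\varepsilon$. Consider the continuous plurisubharmonic function
\[
u=|f|^2e^{-th}-e^{-t(1-\varepsilon)}.
\]
Where $h\ge1-\varepsilon$ we have $u\le0$. Elsewhere $u\le|f|^2\le G_f/\varepsilon$, because $h\geq0$. Proposition \ref{prop:max}, with $Z=\Omega$, gives $u\le0$ everywhere. That is,
\[
|f|^2\le e^{t(h-1+\varepsilon)}.
\]
Letting $t\to\infty$, we get $h\ge1-\varepsilon$ wherever $f\ne0$. The lemma follows by continuity, since $\varepsilon$ is arbitrary.
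\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}(3)]
Under either hypothesis, $\M$ is the range of a row multiplier $\Gamma=(\gamma_j)$ with $\sum_j\|\gamma_j\|^2<\infty$. In the first case this is \eqref{eq:MT}. In the second, compose the quotient map with the similarity. By the open mapping theorem, $M_\Gamma M_\Gamma^*\ge cP_\M$ for some $c>0$. Hence $\|\Gamma(z)\|^2\ge c\rho(z)$.

Regard $\Gamma$ as an element of $\HK\otimes\ell^2$, and fix $\lambda\in\Omega$. Apply Lemma \ref{lem:sarason} to the kernel $\K^\lambda$ of \eqref{eq:base}. It gives a pluriharmonic function $h$ with $h(z)\ge\|\Gamma(z)\|^2$ for all $z$ and $h(\lambda)=\|\Gamma\kh_\lambda\|^2$. By Lemma \ref{lem:majorant}, applied to $h/c$,
\[
\|\Gamma(\lambda)\|^2+G_\Gamma(\lambda)\ge c .
\]
So $G_\Gamma\ge c$ on the zero set of $\M$. If that set had an irreducible component of positive dimension, the constant function $u=c$ would contradict Proposition \ref{prop:max}.
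\end{proof}

\section{The failure of rigidity under similarity: nine or more variables}

We now prove Theorem \ref{thm:failure}. The example uses the real unit sphere, on which $p$ vanishes. Complex-tangential zero sets of this kind were used to produce noncyclic polynomials in \cite{RSu,APRSS}. The new point is a similarity that changes a second-order boundary jet along the sphere.

For an integer $a\ge1$ and polynomials in $x\in\C^8$, let $\|\cdot\|_a$ be the norm associated with the kernel $(1-\langle x,x'\rangle)^{-a}$. The monomials are orthogonal, and $\|x^\alpha\|_a^2=\alpha!/(a)_{|\alpha|}$, where $(a)_n=a(a+1)\cdots(a+n-1)$. Write $z=(x,y)\in\C^8\times\C^{d-8}$. Then
\begin{equation}\label{eq:split}
\Bigl\|\sum_\mu y^\mu h_\mu(x)\Bigr\|_{H^2_d}^2=\sum_\mu\|y^\mu\|_{H^2_d}^2\,\|h_\mu\|_{|\mu|+1}^2 .
\end{equation}

Put $S=x_1^2+\dots+x_8^2$, so that $p=1-S$. In the Fischer inner product, for which $\|x^\alpha\|^2=\alpha!$, the adjoint of multiplication by $S$ is the Laplacian. Let $Y$ run through a Fischer orthonormal basis of the homogeneous harmonic polynomials, and write $\ell=\deg Y$. The polynomials $YS^j$ form an orthogonal basis of $\C[x]$ for each norm $\|\cdot\|_a$. The Laplacian of $YS^j$ is $4j(j+\ell+3)YS^{j-1}$, and therefore
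\begin{equation}\label{eq:weights}
w_j:=\|YS^j\|_a^2=\frac{4^j\,j!\,(\ell+4)_j}{(a)_{\ell+2j}} .
\end{equation}

\begin{lem}\label{lem:hardy}
There is a constant $C$ such that $\|h\|_{a+2}\le C\|ph\|_a$ for every integer $a\ge1$ and every $h\in\C[x]$.
\end{lem}

\begin{proof}
\emph{Case 1: $a\ge9$.} Here
\[
\|h\|_a^2=c_a\int_{\B_8}|h|^2(1-|x|^2)^{a-9}dV,
\qquad
\frac{c_{a+2}}{c_a}=\frac{a(a+1)}{(a-8)(a-7)}\le45 .
\]
The estimate follows from $|p(x)|\ge1-|x|^2$.

\emph{Case 2: $1\le a\le8$.} By orthogonality we may assume that $h=Y\sum_ju_jS^j$ for a single $Y$. Put $u_{-1}=0$ and $n_j=a+\ell+2j$. Then
\[
\|YS^j\|_{a+2}^2=\frac{a(a+1)}{n_j(n_j+1)}\,w_j .
\]
So it suffices to prove, uniformly in $\ell$, the Hardy inequality
\begin{equation}\label{eq:hardy}
\sum_j\frac{w_j|u_j|^2}{n_j^2}\le C\,\Sigma,\qquad\text{where}\quad
\Sigma=\sum_{j\ge0}w_j|u_j-u_{j-1}|^2=\|ph\|_a^2 .
\end{equation}

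With $b=5-a$, formula \eqref{eq:weights} gives
\[
r_j:=\frac{w_{j+1}}{w_j}=\frac{(n_j+b)^2-(\ell+3)^2}{n_j(n_j+1)} .
\]
Let $\kappa=5/2$ if $a\le3$, and $\kappa=3/2$ if $a\ge4$. Put
\[
\sigma_j=1+\kappa/n_j,\qquad t_0=0,\qquad t_{j+1}=r_j/\sigma_j>0 .
\]
For $j\ge1$ we have
\[
|u_j-u_{j-1}|^2\ge(1-t_j)|u_j|^2+(1-t_j^{-1})|u_{j-1}|^2 .
\]
Multiply by $w_j$, sum, and add the term with $j=0$. This gives
\begin{equation}\label{eq:ground}
\Sigma\ge\sum_jq_jw_j|u_j|^2,\qquad q_j=1-t_j+r_j-\sigma_j .
\end{equation}

For $n=n_j\ge3$,
\[
q_j=-\frac\kappa n+\frac{(n+b)^2-(\ell+3)^2}{n(n+1)}-\frac{(n+b-2)^2-(\ell+3)^2}{(n-1)(n+\kappa-2)} .
\]
This includes $j=0$, for which the last numerator vanishes. Since $(n-1)(n+\kappa-2)\le n(n+1)$, the total coefficient of $(\ell+3)^2$ is nonnegative. Discarding these terms and expanding in $1/n$, we obtain
\[
q_j\ge\frac{(\kappa-2)(9-2a-\kappa)}{n^2}-\frac{C}{n^3},
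\]
with $C$ independent of $\ell$. By the choice of $\kappa$, the first numerator is at least $1/4$. Hence there is an absolute constant $n_*$ such that $q_j\ge1/(8n_j^2)$ whenever $n_j\ge n_*$.

Only finitely many triples $(a,\ell,j)$ have $n_j<n_*$. For each of them $w_j|u_j|^2\le C\Sigma$, because $u_j=\sum_{i\le j}(u_i-u_{i-1})$. Together with \eqref{eq:ground}, this proves \eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
We have $z_9=y_1$ and $\|y_1^2y^\mu\|\le\|y^\mu\|$. So \eqref{eq:split} and Lemma \ref{lem:hardy} give
\[
\|z_9^2h\|\le C\|ph\|\qquad(h\in\C[z_1,\dots,z_d]).
\]
Let $0<\varepsilon<1/C$ and $q=p+\varepsilon z_9^2$. Then
\[
(1-C\varepsilon)\|ph\|\le\|qh\|\le(1+C\varepsilon)\|ph\| .
\]
Thus $ph\mapsto qh$ extends to an invertible module map of $[p]$ onto $[q]$.

It remains to show that $[p]\neq[q]$. Let $\tau$ be the rotation invariant probability measure on the unit sphere of $\mathbb R^8$. For a polynomial $f$, define
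\[
\Lambda(f)=\frac12\int\frac{\partial^2f}{\partial y_1^2}(x,0)\,d\tau(x).
\]
The integral of $YS^j$ against $\tau$ is $0$ if $\ell\ge1$, and it is $1$ if $Y=1$. By \eqref{eq:split}, \eqref{eq:weights} and the Cauchy--Schwarz inequality,
\[
|\Lambda(f)|^2\le\|f\|^2\sum_{j\geq0}\|S^j\|_3^{-2},
\qquad
\|S^j\|_3^2=\frac{j!\,(4)_j}{(3/2)_j\,(2)_j}\asymp(j+1)^{3/2}.
\]
So $\Lambda$ extends to a bounded functional on $H^2_d$. It annihilates $[p]$, since $p$ does not depend on $y$ and vanishes on the real sphere. But $\Lambda(q)=\varepsilon\ne0$. Hence $q\notin[p]$.
\end{proof}

The functional $\Lambda$ is bounded because the real sphere has dimension at least seven. One further variable is needed for the perturbation $z_9^2$. So this construction gives nothing below nine variables, which suggests the following statement. We have not proved it.

\begin{Conj}
For $4\le d\le8$, quasi-similar submodules of $H^2_d$ are equal.
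\end{Conj}

\end{document}
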